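\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[On radicals of torsion-free locally nilpotent groups]{On the isolatedness of hereditary radicals of torsion-free locally nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\X$ is a hereditary radical class of groups and $X$ is a torsion-free locally nilpotent group. In 1969, B.~I.~Plotkin asked whether the radical $\X(X)$ must be isolated in $X$ (Problem~3.45 of the Kourovka Notebook). We show that the answer is negative, even if $\X$ is closed under taking arbitrary subgroups and $X$ is countable, hypercentral, and solvable of derived length at most~$3$. Moreover, for one fixed class $\X$, every periodic abelian group occurs as the quotient group $X/\X(X)$ of a suitable torsion-free hypercentral group $X$.
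\end{abstract}

\keywords{Radical class, hereditary radical, isolated subgroup, locally nilpotent group, hypercentral group, Mal'cev correspondence}

\maketitle

\section{Introduction}\label{s1}

We first explain the terms used in the title. A subgroup $Y$ of a group $X$ is \emph{isolated} in $X$ if $x^{n} \in Y$ implies $x \in Y$ whenever $x \in X$ and $n \geqslant 1$. A class of groups $\X$ is \emph{radical} in the sense of Plotkin (see \cite{Plotkin1969, Plotkin1983}) if it is closed under taking homomorphic images and, in every group $X$, the subgroup $\X(X)$ generated by all normal $\X$-subgroups belongs to $\X$. This subgroup is the \emph{$\X$-radical} of $X$.

The word \emph{hereditary} has two meanings in the theory of radicals: closure under taking normal subgroups, and closure under taking all subgroups. We use the second, stronger, meaning. Thus, the classes constructed below are hereditary in both senses. Among the hereditary radical classes are those of periodic groups, locally finite groups, locally nilpotent groups, Baer groups (all cyclic subgroups are subnormal), and Gruenberg groups (all cyclic subgroups are ascendant); see \cite{Robinson1996}.

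In a torsion-free locally nilpotent group $X$, the elements having a positive power in a given subgroup $Y$ form a subgroup, the \emph{isolator} of $Y$. Many properties pass from a subgroup to its isolator; see \cite{Malcev1949, Glushkov1952, Hall1969}. This is so, in particular, for the properties of being abelian, nilpotent, solvable, normal, subnormal, or ascendant. As a result, the Baer and Gruenberg radicals of $X$ are isolated, and the same is trivially true for the other three classes listed above. In 1969, B.~I.~Plotkin asked whether this is a general law.

\medskip\noindent
\textbf{Problem} \cite[Problem~3.45]{Kourovka}. \emph{Is the subgroup $\X(X)$ isolated in $X$ for every hereditary radical $\X$ and every torsion-free locally nilpotent group $X$?}
\medskip

The problem is listed as unsolved in the 2026 edition of \cite{Kourovka}. The difficulty in finding a counterexample is that hereditary radical classes are large. Indeed, if $X$ is torsion-free and $\X(X) \ne 1$, then $\X$ contains an infinite cyclic group and therefore all Baer groups. In particular, no nilpotent group can serve as a counterexample. One needs a property that distinguishes an element $x$ from its power $x^{n}$, survives in all subgroups and quotient groups, and is preserved under multiplication of elements of different normal subgroups. In this article, we find such a property and answer Plotkin's question in the negative.

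\section{Main results}\label{s2}

Throughout the paper, $\kk$ is the algebraic closure of $\Q$. Vector spaces and Lie algebras are taken over $\kk$ unless stated otherwise. We put $P = \kk[t]$ and $p_{i} = t^{i}/i!$, denote by $d$ the operator $d/dt$ on $P$, and denote multiplication by $t$ by the same letter $t$.

Let $D$ be a locally nilpotent operator on a vector space $M$. We say that $D$ is \emph{of finite type} if the space $\ker D \cap D^{n}M$ is finite-dimensional for some $n$. The set of linear maps $u\colon P \to M$ such that $Du = ud$ is denoted by $\HH(M,D)$.

Suppose now that $L$ is a locally nilpotent Lie algebra. Given linear maps $u,v\colon P \to L$ and $w\colon L \to \kk$, we put
$$
\Phi(u,v,w) = \sum_{i,j \geqslant 0} w\big([up_{i}, vp_{j}]\big)\, z_{1}^{i}z_{2}^{j} \in \kk[[z_{1},z_{2}]].
$$
If $s \in L$ and $u,v \in \HH(L,\ad s)$, then we call $\Phi(u,v,w)$ a \emph{structure series} of $s$.

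In Section~\ref{s4}, we construct non-zero subspaces $\KK_{a}$ ($a \in \kk \setminus \{0\}$) of the field of fractions of $\kk[[z_{1},z_{2}]]$. Their sum is direct, and rescaling the variables permutes them. For a subset $\Lambda$ of $\kk$, let
$$
\KK_{\Lambda} = \bigoplus_{a \in \Lambda \setminus \{0\}} \KK_{a}.
$$
If $\Lambda$ is a subgroup of the additive group $\Q$, then an element $s \in L$ is said to be \emph{$\Lambda$-admissible} in $L$ provided that

--\hspace{1ex}the operator $\ad s$ is of finite type on $L$;

--\hspace{1ex}all the structure series of $s$ lie in $\KK_{\Lambda}$.

The Mal'cev correspondence assigns to every locally nilpotent group $X$ a locally nilpotent Lie algebra $L(X)$ and a map $\log\colon X \to L(X)$ (see Proposition~\ref{p31}). We call $x \in X$ \emph{$\Lambda$-admissible} if $\log x$ is $\Lambda$-admissible in $L(X)$. Finally, $\X_{\Lambda}$ denotes the class of locally nilpotent groups all of whose elements are $\Lambda$-admissible.

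\begin{theorem}\label{t21}
If $\Lambda$ is a subgroup of $\Q$, then the following statements hold.

\textup{1.}\hspace{1ex}The class $\X_{\Lambda}$ is radical and is closed under taking subgroups.

\textup{2.}\hspace{1ex}The $\X_{\Lambda}$-radical of a locally nilpotent group is the set of its $\Lambda$-admissible elements.
\end{theorem}

\begin{theorem}\label{t22}
There exist a countable divisible torsion-free hypercentral group $G$ and an epimorphism $\lambda\colon G \to \Q$ such that $\ker\lambda$ is nilpotent of class~$2$ and
$$
\X_{\Lambda}(G) = \lambda^{-1}(\Lambda)
$$
for every subgroup $\Lambda$ of $\Q$.
\end{theorem}

Thus, the classes $\X_{\Lambda}$ are pairwise distinct, and $\X_{\Lambda}(G)$ is not isolated in $G$ whenever $0 \ne \Lambda \ne \Q$. This gives continuum many hereditary radicals for which Plotkin's question has a negative answer. The radical can even have finite index.

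\begin{corollary}\label{c23}
For every $n \geqslant 2$, there exists a countable torsion-free hypercentral group $X$ which is an extension of a nilpotent group of class~$2$ by an infinite cyclic group and satisfies $[X : \X_{\Z}(X)] = n$.
\end{corollary}

In particular, a torsion-free locally nilpotent group need not belong to the smallest hereditary radical class containing one of its subgroups of index~$2$.

\begin{corollary}\label{c24}
For every periodic abelian group $B$, there exists a torsion-free hypercentral group $X$ of derived length at most~$3$ such that $X/\X_{\Z}(X) \cong B$.
\end{corollary}

We note that Plotkin's radical classes, unlike those of Kurosh and Amitsur, are not required to be closed under taking extensions, and the classes $\X_{\Lambda}$ are not closed under this operation for $\Lambda \ne \Q$. We do not know whether there is a metabelian counterexample.

Let us describe the idea of the proof. Passing from $x$ to $x^{n}$ rescales the variables in the structure series and moves these series from $\KK_{a}$ to $\KK_{na}$. So the number $a$ measures the speed at which $x$ acts. The main point is that speeds add up when elements are multiplied. For operators of finite type, this comes down to the functional equation $\varphi_{1}(z_{1}) + \varphi_{2}(z_{2}) = \varphi_{3}(z_{1}+z_{2})$, whose solutions are linear.

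Some of our tools have well-known prototypes. The structure series are power series analogues of the brackets of Lie conformal algebras \cite{DAndreaKac1998}. The modules of Section~\ref{s5} are Lie analogues of quasifinite modules over group rings \cite{KOS2007}. For finite solvable groups, radicals determined by homomorphisms to abelian groups go back to Blessenohl and Gasch\"utz \cite{BG1970}.

Section~\ref{s3} collects auxiliary facts. The spaces $\KK_{a}$ are defined in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} establish the additivity just mentioned, and Theorem~\ref{t21} is deduced in Section~\ref{s7}. The group $G$ is constructed in Section~\ref{s8}, where Theorem~\ref{t22} and the corollaries are proved.

\section{Some auxiliary statements}\label{s3}

The next proposition is the Mal'cev correspondence, applied to the divisible hull of the quotient of a locally nilpotent group by its torsion subgroup.

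\begin{proposition}\label{p31}
\textup{\cite{Malcev1949, Stewart1970}}
To every locally nilpotent group $X$ there correspond a locally nilpotent Lie $\Q$-algebra $L_{\Q}(X)$ and a map $\log\colon X \to L_{\Q}(X)$ with the following properties.

\textup{1.}\hspace{1ex}The set $\log X$ spans $L_{\Q}(X)$, and $\log(xy)$ is expressed through $\log x$ and $\log y$ by the Baker--Campbell--Hausdorff formula.

\textup{2.}\hspace{1ex}A homomorphism of groups induces a homomorphism of Lie algebras commuting with $\log$. If the former is injective \textup{(}surjective\textup{)}, then so is the latter. If $Y$ is normal in $X$, then $L_{\Q}(Y)$ is an ideal of $L_{\Q}(X)$.

\textup{3.}\hspace{1ex}The Baker--Campbell--Hausdorff formula turns any locally nilpotent Lie $\Q$-algebra $L$ into a divisible torsion-free locally nilpotent group $X$, for which $L_{\Q}(X) = L$ and $\log$ is the identity map.
\end{proposition}

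We put $L(X) = L_{\Q}(X) \otimes_{\Q} \kk$.

\begin{proposition}\label{p32}
Suppose that a finite-dimensional nilpotent Lie algebra $\s$ is generated by elements $s_{1}$ and $s_{2}$. If they act nilpotently on an $\s$-module, then so does every element of $\s$.
\end{proposition}

\begin{proof}
Let $R$ be the image of the universal enveloping algebra of $\s$ in the endomorphism ring of the module. By \cite[Theorem~3.7.2]{Dixmier1996}, the quotient of $R$ by any prime ideal has no zero divisors. Hence, every prime ideal of $R$ contains the images of $s_{1}$ and $s_{2}$, and so contains the image of $\s$. The intersection of the prime ideals of a ring consists of nilpotent elements.
\end{proof}

A space $M$ with a locally nilpotent operator $D$ is a primary torsion module over a polynomial ring in one variable. We freely use the following standard facts about such modules \cite{Kaplansky1969}. If $DM = M$, then $M$ is injective. The module $M$ is Artinian if and only if $\dim\ker D < \infty$, and in this case it is the direct sum of a finite-dimensional module and finitely many copies of $(P,d)$. The endomorphism ring of $(P,d)$ is $\kk[[d]]$.

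Let us say that $M$ is \emph{$D$-divisible of finite rank} if $DM = M$ and $\dim\ker D < \infty$. Then $M \cong P^{r}$, where $r = \dim\ker D$ is the \emph{rank} of $M$. An operator $D$ is of finite type if and only if $D^{n}M$ is Artinian for some $n$. In this case, the subspaces $D^{n}M$ coincide for all large $n$. We call their common value the \emph{core} of $D$ and denote it by $M_{D}$. It is $D$-divisible of finite rank and contains the image of every map from $\HH(M,D)$.

\begin{proposition}\label{p33}
If $D$ is a locally nilpotent operator on a space $M$ and $N$ is a $D$-invariant subspace, then the following statements hold.

\textup{1.}\hspace{1ex}$D$ is of finite type on $M$ if and only if it is of finite type on $N$ and on $M/N$.

\textup{2.}\hspace{1ex}If $D$ is of finite type on $M$ and $u \in \HH(M/N,D)$, then, for all large $n$, the map $ud^{n}$ lifts to an element of $\HH(M,D)$.

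\textup{3.}\hspace{1ex}For a linear map $u\colon P \to M$, let $\delta(u) = Du - ud$. If $\delta^{n}(u) = 0$, then $u = \sum_{j<n} u_{j}t^{j}$ for some $u_{j} \in \HH(M,D)$.
\end{proposition}

\begin{proof}
1.\hspace{1ex}The necessity is clear. Suppose that $A = D^{n}N$ and $D^{n}(M/N)$ are Artinian. The operator $D^{n}$ induces a homomorphism $M/N \to M/A$, which maps $D^{n}(M/N)$ onto $D^{2n}(M/A)$. Hence, $D^{2n}M + A$ is Artinian.

\smallskip
2.\hspace{1ex}The natural map $\pi\colon M_{D} \to (M/N)_{D}$ is surjective. The core $C$ of $D$ on $\ker\pi$ is injective, so $M_{D} = C \oplus M'$ for a $D$-invariant subspace $M'$. The restriction of $\pi$ to $M'$ is surjective, and its kernel is finite-dimensional. If $D^{n}$ annihilates this kernel, then $D^{n} = \tau\pi$ on $M'$ for a homomorphism $\tau\colon (M/N)_{D} \to M'$. It follows that $\pi\tau = D^{n}$, and $\tau u$ is the required lift.

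\smallskip
3.\hspace{1ex}If $v \in \HH(M,D)$, then $\delta(vt^{j}) = v(dt^{j} - t^{j}d) = jvt^{j-1}$. By induction on $n$, we have $\delta(u) = \sum_{j<n-1} v_{j}t^{j}$ with $v_{j} \in \HH(M,D)$. Then $u - \sum_{j<n-1} v_{j}t^{j+1}/(j+1)$ belongs to $\ker\delta = \HH(M,D)$.
\end{proof}

\begin{proposition}\label{p34}
Suppose that $M$ is a module over a locally nilpotent Lie algebra $L$, and $s \in L$ acts on $M$ as a locally nilpotent operator of finite type. Then the core $M_{s}$ is a submodule. In particular, if $\ad s$ is of finite type on $L$, then its core is an ideal.
\end{proposition}

\begin{proof}
Let $Y$ be the span of the elements $yv$, where $y \in L$ and $v \in M_{s}$. Writing $v = sv'$ with $v' \in M_{s}$, we get $yv = s(yv') - [s,y]v'$. Induction on the least $m$ such that $(\ad s)^{m}y = 0$ shows that $yv \in sY$. Thus $Y \subseteq sY$, whence $Y \subseteq s^{n}M$ for all $n$.
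\end{proof}

\section{The spaces $\KK_{a}$}\label{s4}

Let $\OO$ be the subring of $\kk[[z_{1},z_{2}]]$ consisting of the finite sums of products
$$
f(z_{1})\,g(z_{2})\,h(z_{1}+z_{2}), \qquad f,g,h \in \kk[[z]],
$$
and let $\mathbb{F}$ be its field of fractions. We put $\partial_{i} = \partial/\partial z_{i}$ and $\theta_{i} = z_{i}\partial_{i}$. For $a \in \kk \setminus \{0\}$, we denote by $\sigma_{a}$ the automorphism $F(z_{1},z_{2}) \mapsto F(az_{1},az_{2})$. The field $\mathbb{F}$ is invariant under all these operators, and $\sigma_{a}$, $\theta_{1}$, $\theta_{2}$ commute with each other. A series $F$ is \emph{symmetric} if $F(z_{1},z_{2}) = F(z_{2},z_{1})$.

\begin{proposition}\label{p41}
There exists a symmetric series $\kappa \in \Q[[z_{1},z_{2}]]$ such that the series
$$
\theta_{1}^{i}\theta_{2}^{j}\sigma_{a}\kappa \qquad (a \in \kk \setminus \{0\},\ i,j \geqslant 0)
$$
are linearly independent over $\mathbb{F}$.
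\end{proposition}

\begin{proof}
We need a series that is annihilated by no operator of the form
$$
T = \sum_{(a,i,j) \in I} o_{aij}\,\theta_{1}^{i}\theta_{2}^{j}\sigma_{a},
$$
where $I$ is finite and the coefficients $o_{aij} \in \OO$ are not all zero.

For $m = (m_{1},m_{2}) \in \Z^{2}$, let $|m| = m_{1}+m_{2}$ and $z^{m} = z_{1}^{m_{1}}z_{2}^{m_{2}}$. We order $\Z^{2}$ by comparing the pairs $(|m|,m_{1})$ lexicographically. This order $\prec$ is invariant under translations. If $o_{aij}[\nu]$ denotes the coefficient of $z^{\nu}$ in $o_{aij}$, then
$$
Tz^{m} = \sum_{\nu} e_{\nu}(m)z^{m+\nu}, \qquad
e_{\nu}(m) = \sum_{(a,i,j) \in I} o_{aij}[\nu]\, m_{1}^{i}m_{2}^{j}a^{|m|}.
$$
From now on, $\nu$ is the least exponent occurring in the series $o_{aij}$, and $e = e_{\nu}$. The functions $m_{1}^{i}m_{2}^{j}a^{|m|}$ on $\Z^{2}$ are linearly independent, so $e \ne 0$. Let $r$ be the least number such that each $o_{aij}$ is a sum of at most $r$ products $f(z_{1})g(z_{2})h(z_{1}+z_{2})$. We call $(I,\nu,e,r)$ the \emph{type} of $T$. Since $\kk$ is countable, there are countably many types.

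Let us fix a type. Denote by $\Sigma_{n}$ the space of symmetric polynomials of degree at most $n$. Its coordinates are the coefficients indexed by the set
$$
\Delta_{n} = \{m \in \Z^{2} \mid 0 \leqslant m_{1} \leqslant m_{2},\ |m| \leqslant n\}.
$$
Let $B_{n} \subseteq \Sigma_{n}$ be the set of truncations of the symmetric series that are annihilated by some operator of the fixed type. We claim that the codimension of the Zariski closure of $B_{n}$ tends to infinity with $n$.

In each of the variables $m_{1}$, $m_{2}$, the function $e$ satisfies a linear recurrence whose characteristic polynomial is a product of powers of the polynomials $X - a$, with $a$ occurring in $I$. Let $N$ be the degree of this polynomial. Its constant term is non-zero, so the recurrence can be run in both directions. Since $e \ne 0$, it follows that $e$ does not vanish identically on any $N \times N$ square in $\Z^{2}$. Therefore, the set $\Delta_{n}' = \{m \in \Delta_{n} \mid e(m) \ne 0\}$ has at least $\varepsilon n^{2}$ elements for some $\varepsilon > 0$ and all large $n$.

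Suppose that $F = \sum F_{m}z^{m}$ is symmetric and $TF = 0$. Taking the coefficient of $z^{m+\nu}$, we obtain
$$
e(m)F_{m} = -\sum_{m' \prec m} e_{m+\nu-m'}(m')F_{m'}.
$$
Replacing $m'$ by $(\min\{m_{1}',m_{2}'\}, \max\{m_{1}',m_{2}'\})$ neither changes $F_{m'}$ nor increases $m'$. Further, if $|m| \leqslant n$, then the numbers $e_{m+\nu-m'}(m')$ are polynomials in the coefficients of degree at most $n+|\nu|$ of the one-variable series that make up the $o_{aij}$. There are at most $3r|I|(n+|\nu|+1)$ such coefficients. By induction along $\prec$, each $F_{m}$ with $m \in \Delta_{n}'$ is a polynomial, depending only on the type, in these coefficients and the $F_{m'}$ with $m' \in \Delta_{n} \setminus \Delta_{n}'$. Thus, for large $n$, the closure of $B_{n}$ has codimension at least
$$
\varepsilon n^{2} - 3r|I|(n+|\nu|+1),
$$
which proves the claim.

Now we enumerate the types and choose the coefficients of $\kappa$ step by step. Suppose that those of degree at most $n_{0}$ have been chosen, and consider the next type. For large $n$, the polynomials in $\Sigma_{n}$ having the chosen coefficients form an affine subspace that is defined over $\Q$ and has greater dimension than the closure of $B_{n}$. Its rational points are Zariski dense, so one of them lies outside $B_{n}$. We take this point as the truncation of $\kappa$ in degree $n > n_{0}$. The resulting series is annihilated by no operator of any type.
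\end{proof}

We fix such a series $\kappa$ and define $\KK_{a}$ to be the $\mathbb{F}$-span of the series
$$
\theta_{1}^{i}\theta_{2}^{j}\big(\kappa(z_{1}/a, z_{2}/a)\big) \qquad (i,j \geqslant 0).
$$
The next statement follows at once from this definition and Proposition~\ref{p41}.

\begin{proposition}\label{p42}
The sum of the spaces $\KK_{a}$ is direct. If $\Lambda, \Lambda' \subseteq \kk$ and $\mu \in \kk \setminus \{0\}$, then $\KK_{\Lambda}$ is an $\mathbb{F}$-space invariant under $\partial_{1}$ and $\partial_{2}$, and
$$
\sigma_{\mu}\KK_{\Lambda} = \KK_{\mu^{-1}\Lambda}, \qquad
\KK_{\Lambda} \cap \KK_{\Lambda'} = \KK_{\Lambda \cap \Lambda'}.
$$
\end{proposition}

\section{Quasifinite modules}\label{s5}

In this section, $\s$ is a finite-dimensional nilpotent Lie algebra, and every element of $\s$ is assumed to act locally nilpotently on each module under consideration. We call a module \emph{quasifinite} if it is infinite-dimensional, while all its proper submodules are finite-dimensional. A \emph{section} of a module is a quotient of one of its submodules.

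\begin{proposition}\label{p51}
If $S$ is a quasifinite module, then $[\s,\s]S = 0$. For each $y \in \s$, either $yS = 0$ or $S$ is $y$-divisible of finite rank.
\end{proposition}

\begin{proof}
Let $\overline{\s}$ be the image of $\s$ in $\operatorname{End}S$, and let $c$ be a non-zero central element of $\overline{\s}$. Then $\ker c$ is a proper submodule and so is finite-dimensional. Hence, the submodule $cS$ is infinite-dimensional and equals $S$. Thus $(S,c) \cong (P^{r},d)$ for some $r \geqslant 1$. All the elements of $\overline{\s}$ act as $r \times r$ matrices over the commutative ring $\kk[[d]]$, and the matrix of $c$ has trace $rd \ne 0$. Therefore, $c$ is not a commutator. Since a non-abelian nilpotent Lie algebra has a non-zero central commutator, $\overline{\s}$ is abelian. The above argument now applies to each of its non-zero elements.
\end{proof}

\begin{proposition}\label{p52}
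Suppose that $s \in \s$, a module $M$ is $s$-divisible of finite rank, and $\UU$ is the unital associative subalgebra of $\operatorname{End}M$ generated by $\s$. Then the following statements hold.

\textup{1.}\hspace{1ex}$M$ has a finite series of submodules with quasifinite factors. Every element of $\s$ is of finite type on $M$, and $s$ annihilates no quasifinite section of $M$.

\textup{2.}\hspace{1ex}The annihilator $J$ in $\UU$ of all the factors of this series is a nilpotent ideal. It contains the image of $[\s,\s]$ and the images of all the elements of $\s$ acting nilpotently on $M$.

\textup{3.}\hspace{1ex}For every $y \in \s$, the operator $\ad y$ is nilpotent on $\UU$.
\end{proposition}

\begin{proof}
1.\hspace{1ex}Every section of $M$ is Artinian over $\kk[s]$, so $s$ annihilates no infinite-dimensional section. If $M \ne 0$, choose a minimal infinite-dimensional submodule $S$. It is quasifinite and, by Proposition~\ref{p51}, $s$-divisible. Hence, $M/S$ is $s$-divisible of smaller rank, and the series is obtained by induction. The assertion on finite type follows from Propositions~\ref{p51} and~\ref{p33}.

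\smallskip
2.\hspace{1ex}If the series has length $m$, then $J^{m} = 0$. The rest follows from Proposition~\ref{p51}.

\smallskip
3.\hspace{1ex}Let $c$ be the nilpotency class of $\s$. For $y_{1}, \ldots, y_{l} \in \s$, the operator $(\ad y)^{mc}(y_{1} \cdots y_{l})$ is a sum of products $(\ad y)^{n_{1}}(y_{1}) \cdots (\ad y)^{n_{l}}(y_{l})$ with $\sum n_{i} = mc$. In each product, either some $n_{i} \geqslant c$, or at least $m$ factors lie in $J$. In both cases the product is zero.
\end{proof}

\begin{proposition}\label{p53}
Suppose that $s, y \in \s$ and a module $M$ is $s$-divisible of finite rank. Then there exist pairwise distinct numbers $\mu_{1}, \ldots, \mu_{q} \in \kk$ and $s$-divisible submodules $W_{0}, \ldots, W_{q}$ such that

\textup{1)}\hspace{1ex}$M = W_{0} + W_{1} + \ldots + W_{q}$;

\textup{2)}\hspace{1ex}$y - \mu_{j}s$ acts nilpotently on $W_{j}$ for each $j \geqslant 1$;

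\textup{3)}\hspace{1ex}no element $y - \mu s$ \textup{(}$\mu \in \kk$\textup{)} annihilates a quasifinite section of $W_{0}$.
\end{proposition}

\begin{proof}
We use Fitting's argument and induction on the rank of $M$. If the condition~3 holds for $M$, we put $W_{0} = M$. Otherwise, let $e = y - \mu s$ annihilate a quasifinite section of $M$. By Proposition~\ref{p52}, $e$ is of finite type. Its core $M' = e^{n}M$ is a submodule by Proposition~\ref{p34}, and $M = M' + \ker e^{n}$ because $e^{n}M' = M'$.

Let $M'' = \UU \cdot \ker e^{n}$, and choose $N$ such that $(\ad e)^{N}\UU = 0$. For $a \in \UU$ and $v \in \ker e^{n}$, we have
$$
e^{n+N}av = \sum_{j=0}^{n+N} \binom{n+N}{j} (\ad e)^{j}(a)\, e^{n+N-j}v = 0.
$$
Thus, $e$ is nilpotent on the submodule $M''$.

The cores $W'$ and $W''$ of $s$ on $M'$ and $M''$ are submodules, and $M = W' + W''$ since $sM = M$. The module $M'$ is Artinian over $\kk[e]$, so $e$ annihilates no quasifinite section of $W'$. In particular, $W' \ne M$, and hence the rank of $W'$ is less than that of $M$. We decompose $W'$ by the inductive hypothesis and discard the zero summands with positive indices. The numbers attached to the remaining ones differ from $\mu$. Adding the summand $W''$ with the number $\mu$, we get the required decomposition.
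\end{proof}

\begin{proposition}\label{p54}
Suppose that $s, y \in \s$, a module $M$ is $s$-divisible of finite rank, and $y - s$ acts nilpotently on $M$. Then every $u \in \HH(M,s)$ is a finite sum $\sum u_{j}t^{j}$ with $u_{j} \in \HH(M,y)$.
\end{proposition}

\begin{proof}
For a linear map $v\colon P \to M$, let $\delta(v) = yv - vd$. If $a \in \UU$, then
$$
\delta(au) = (ya - as)u = T(a)u, \qquad\text{where}\quad T(a) = [s,a] + (y-s)a.
$$
By Proposition~\ref{p52}, the image of $y - s$ lies in $J$. Hence, $T$ preserves the ideals $J^{i}$ and acts on each factor $J^{i}/J^{i+1}$ ($i \geqslant 0$) as the nilpotent operator $\ad s$. So $T$ is nilpotent and $\delta^{n}(u) = T^{n}(1)u = 0$ for some $n$. It remains to apply Statement~3 of Proposition~\ref{p33}.
\end{proof}

The following proposition is the place where the finiteness of ranks is decisive.

\begin{proposition}\label{p55}
Suppose that $S_{1}$, $S_{2}$, $S_{3}$ are quasifinite modules, none of which is annihilated by an element $s \in \s$, and $\beta\colon S_{1} \otimes S_{2} \to S_{3}$ is a non-zero homomorphism of $\s$-modules. Then, for each $y \in \s$, there exists $\mu \in \kk$ such that $y - \mu s$ annihilates both $S_{1}$ and $S_{2}$.
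\end{proposition}

\begin{proof}
By Proposition~\ref{p51}, each $S_{i}$ is $s$-divisible of finite rank, and $y$ commutes with $s$ on it. Let $H_{1} = \HH(S_{1},s)$, $H_{2} = \HH(S_{2},s)$, and let $H_{3}$ be the space of linear maps $\rho\colon S_{3} \to P$ such that $\rho s = d\rho$. These are free $\kk[[z]]$-modules of finite rank, where $z$ acts as composition with $d$. We fix their bases and denote by $A_{i}(z)$ the matrix of composition with $y$ on $H_{i}$.

Let $\epsilon\colon P \to \kk$ be evaluation at $0$. For $u \in H_{1}$, $v \in H_{2}$, $\rho \in H_{3}$, we put
$$
B(u,v,\rho) = \sum_{i,j \geqslant 0} \epsilon\rho\beta(up_{i} \otimes vp_{j})\, z_{1}^{i}z_{2}^{j}.
$$
The images of the maps from $H_{1}$ and $H_{2}$ span $S_{1}$ and $S_{2}$, and the functionals $\epsilon\rho$ separate the elements of $S_{3}$. Therefore, $B \ne 0$. The map $\rho\beta(u \otimes v)$ intertwines $d \otimes 1 + 1 \otimes d$ with $d$, so
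$$
B\big(uf(d),\, vg(d),\, h(d)\rho\big) = f(z_{1})\,g(z_{2})\,h(z_{1}+z_{2})\,B(u,v,\rho)
$$
for all $f,g,h \in \kk[[z]]$. We also have $B(yu,v,\rho) + B(u,yv,\rho) = B(u,v,\rho y)$. Evaluating this equality on the triples of basis elements, we see that the matrix
$$
A_{1}(z_{1}) \otimes 1 \otimes 1 + 1 \otimes A_{2}(z_{2}) \otimes 1 - 1 \otimes 1 \otimes A_{3}(z_{1}+z_{2})
$$
is singular. Let $\Omega$ be an algebraic closure of the field of fractions of $\kk[[z_{1},z_{2}]]$. Triangularizing the three matrices over $\Omega$, we obtain
$$
\varphi_{1} + \varphi_{2} = \varphi_{3}
$$
for some eigenvalues $\varphi_{1}$, $\varphi_{2}$, $\varphi_{3}$ of $A_{1}(z_{1})$, $A_{2}(z_{2})$, $A_{3}(z_{1}+z_{2})$ respectively.

The derivations $\partial_{1}$ and $\partial_{2}$ extend uniquely to commuting derivations of $\Omega$. Their common constants in $\Omega$ are algebraic over $\kk$ and so lie in $\kk$. In characteristic zero, a derivation vanishing on a subfield vanishes on all the elements algebraic over it. Hence,
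$$
\partial_{2}\varphi_{1} = \partial_{1}\varphi_{2} = (\partial_{1}-\partial_{2})\varphi_{3} = 0.
$$
It follows that $\partial_{1}\varphi_{1} = \partial_{2}\varphi_{2}$. This element is annihilated by both derivations and so is a number $\mu \in \kk$. For $i = 1,2$, the element $\gamma_{i} = \varphi_{i} - \mu z_{i}$ belongs to $\kk$ for the same reason.

Thus, the matrix $A_{i}(z) - \mu z - \gamma_{i}$ is singular, and there is a non-zero $u \in H_{i}$ such that $(y - \mu s)u = \gamma_{i}u$. Since $y - \mu s$ is locally nilpotent, $\gamma_{i} = 0$. So $y - \mu s$ annihilates the infinite-dimensional space $uP$ and, by Proposition~\ref{p51}, the whole of $S_{i}$.
\end{proof}

\section{Admissible elements}\label{s6}

Throughout this section, $L$ is a locally nilpotent Lie algebra and $\Lambda$ is a subgroup of $\Q$. The equalities $dp_{i} = p_{i-1}$ (with $p_{-1} = 0$) and $tp_{i} = (i+1)p_{i+1}$ give
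\begin{equation}\label{e1}
\begin{split}
\Phi\big(uf(d), vg(d), w\big) &= f(z_{1})g(z_{2})\,\Phi(u,v,w),\\
\Phi(ut^{i}, vt^{j}, w) &= \partial_{1}^{i}\partial_{2}^{j}\,\Phi(u,v,w)
\end{split}
\end{equation}
for all linear maps $u$, $v$, $w$ and all $f,g \in \kk[[z]]$.

\begin{proposition}\label{p61}
If $s \in L$, then the following statements hold.

\textup{1.}\hspace{1ex}For $\mu \in \kk \setminus \{0\}$, the structure series of $\mu^{-1}s$ are exactly the images under $\sigma_{\mu}$ of the structure series of $s$.

\textup{2.}\hspace{1ex}If $s$ is $\Lambda$-admissible in $L$, then it is $\Lambda$-admissible in every subalgebra containing it, and its image is $\Lambda$-admissible in every quotient algebra of $L$.

\textup{3.}\hspace{1ex}If $s$ lies in an ideal $N$ of $L$ and is $\Lambda$-admissible in $N$, then it is $\Lambda$-admissible in $L$.
\end{proposition}

\begin{proof}
1.\hspace{1ex}Given $u\colon P \to L$, define $\tilde{u}$ by $\tilde{u}p_{i} = \mu^{i}up_{i}$. The map $u \mapsto \tilde{u}$ is a bijection of $\HH(L,\ad s)$ onto $\HH(L,\mu^{-1}\ad s)$, and $\Phi(\tilde{u},\tilde{v},w) = \sigma_{\mu}\Phi(u,v,w)$.

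\smallskip
2.\hspace{1ex}Finite type is preserved by Proposition~\ref{p33}. A linear functional on a subalgebra extends to $L$, so each structure series of $s$ in the subalgebra is also its structure series in $L$. If $F$ is a structure series of the image of $s$ in a quotient algebra, then, by Statement~2 of Proposition~\ref{p33} and \eqref{e1}, $(z_{1}z_{2})^{n}F$ is a structure series of $s$ for some $n$. Since $\KK_{\Lambda}$ is an $\mathbb{F}$-space, $F \in \KK_{\Lambda}$.

\smallskip
3.\hspace{1ex}Let $D = \ad s$. The inclusions $D^{n+1}L \subseteq D^{n}N$ show that $D$ is of finite type on $L$ and that each map from $\HH(L,D)$ takes values in $N$. Hence, $s$ has the same structure series in $L$ and in $N$.
\end{proof}

\begin{proposition}\label{p62}
Suppose that $s_{1}, s_{2} \in L$ are $\Lambda$-admissible, $\s$ is the subalgebra generated by them, and $s \in s_{1} + s_{2} + [\s,\s]$. Then $s$ is $\Lambda$-admissible.
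\end{proposition}

\begin{proof}
The algebra $\s$ is finite-dimensional and nilpotent. We regard $L$ as an $\s$-module under the adjoint action, so that the results of Section~\ref{s5} apply.

Let us first check that $s$ is of finite type. The cores $V_{1}$ and $V_{2}$ of $s_{1}$ and $s_{2}$ are ideals by Proposition~\ref{p34}. By Proposition~\ref{p52}, $s$ is of finite type on $V_{1}$ and on $V_{2}$. The elements $s_{1}$ and $s_{2}$ act nilpotently on $L/(V_{1}+V_{2})$, and so does $s$ by Proposition~\ref{p32}. Therefore, $s$ is of finite type on $L$ by Proposition~\ref{p33}.

Let $V$ be the core of $s$, which is again an ideal. Applying Proposition~\ref{p53} with $y = s_{1}$, we get a decomposition $V = W_{0} + \ldots + W_{q}$ and numbers $\mu_{1}, \ldots, \mu_{q}$. We claim that
\begin{equation}\label{e2}
[W_{i},W_{j}] = 0 \quad\text{unless}\quad i = j \geqslant 1.
\end{equation}

Suppose that $[W_{i},W_{j}] \ne 0$. Choose finite ascending series $(A_{k})$, $(B_{l})$, $(C_{m})$ with quasifinite factors in $W_{i}$, $W_{j}$, $V$ respectively. Take the least $k$ such that $[A_{k},W_{j}] \ne 0$, then the least $l$ such that $[A_{k},B_{l}] \ne 0$, and then the least $m$ such that $[A_{k},B_{l}] \subseteq C_{m}$. The Lie bracket induces a non-zero homomorphism of $\s$-modules
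$$
A_{k}/A_{k-1} \otimes B_{l}/B_{l-1} \to C_{m}/C_{m-1}.
$$
By Propositions~\ref{p52} and~\ref{p55}, some element $s_{1} - \mu s$ annihilates both $A_{k}/A_{k-1}$ and $B_{l}/B_{l-1}$. Hence, $i,j \geqslant 1$. The first of these modules is also annihilated by $s_{1} - \mu_{i}s$, but not by $s$, so $\mu = \mu_{i}$. Similarly, $\mu = \mu_{j}$. Thus $i = j$, and \eqref{e2} is proved.

Now let $\Phi(u,v,w)$ be a structure series of $s$. We apply Statement~2 of Proposition~\ref{p33} to the surjection $W_{0} \oplus \ldots \oplus W_{q} \to V$ and obtain $ud^{n} = \sum u_{j}$ and $vd^{n} = \sum v_{j}$ for some $n$ and some $u_{j}, v_{j} \in \HH(W_{j},s)$. By \eqref{e1} and \eqref{e2},
$$
(z_{1}z_{2})^{n}\Phi(u,v,w) = \sum_{j=1}^{q} \Phi(u_{j},v_{j},w).
$$
So it suffices to fix $j \geqslant 1$ and show that the series $F = \Phi(u_{j},v_{j},w)$ lies in $\KK_{\Lambda}$.

Put $\mu = \mu_{j}$. The element $s_{1} - \mu s$ acts nilpotently on $W_{j}$. Since
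$$
s_{2} - (1-\mu)s \equiv -(s_{1} - \mu s) \pmod{[\s,\s]},
$$
the same is true of $s_{2} - (1-\mu)s$ by Statement~2 of Proposition~\ref{p52}.

If $\mu \ne 0$, then Proposition~\ref{p54} applies to $W_{j}$ with $y = \mu^{-1}s_{1}$. Together with \eqref{e1}, it shows that $F$ is a finite sum of partial derivatives of structure series of $\mu^{-1}s_{1}$. By Propositions~\ref{p61} and~\ref{p42}, we get $F \in \KK_{\mu^{-1}\Lambda}$. In the same way, if $\mu \ne 1$, then the element $(1-\mu)^{-1}s_{2}$ yields $F \in \KK_{(1-\mu)^{-1}\Lambda}$.

For $\mu \in \{0,1\}$, one of these two inclusions is the required one. Otherwise, both of them hold. Every number $a \in \mu^{-1}\Lambda \cap (1-\mu)^{-1}\Lambda$ satisfies
$$
a = \mu a + (1-\mu)a \in \Lambda,
$$
and so $F \in \KK_{\Lambda}$ by Proposition~\ref{p42}.
\end{proof}

\section{Proof of Theorem~\ref{t21}}\label{s7}

By Proposition~\ref{p31} and Statement~2 of Proposition~\ref{p61}, the class $\X_{\Lambda}$ is closed under taking subgroups and homomorphic images.

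Suppose that $X$ is a locally nilpotent group and $R$ is the set of its $\Lambda$-admissible elements. Clearly, $1 \in R$ and $R$ is invariant under the automorphisms of $X$. Statement~1 of Proposition~\ref{p61} with $\mu = -1$ shows that $R^{-1} = R$. If $x,y \in R$ and $\s$ is the subalgebra generated by $\log x$ and $\log y$, then $\log(xy) \in \log x + \log y + [\s,\s]$ by the Baker--Campbell--Hausdorff formula. Hence, $xy \in R$ by Proposition~\ref{p62}. Thus, $R$ is a normal subgroup of $X$, and $R \in \X_{\Lambda}$ by Statement~2 of Proposition~\ref{p61}.

If $N$ is a normal $\X_{\Lambda}$-subgroup of $X$, then $L(N)$ is an ideal of $L(X)$, and $N \leqslant R$ by Statement~3 of Proposition~\ref{p61}. Therefore, $R$ is the largest normal $\X_{\Lambda}$-subgroup of $X$. This proves Statement~2 of the theorem.

Finally, let $X$ be an arbitrary group, and let $Y$ be the subgroup generated by its normal $\X_{\Lambda}$-subgroups. By the Hirsch--Plotkin theorem \cite[Sec.~12.1]{Robinson1996}, $Y$ is locally nilpotent. It is generated by its own normal $\X_{\Lambda}$-subgroups and so coincides with the largest of them. Hence, $Y \in \X_{\Lambda}$ and the class $\X_{\Lambda}$ is radical.\qed

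\section{The example}\label{s8}

Let $c_{ij}^{n}$ be the coefficient of $z_{1}^{i}z_{2}^{j}$ in the series
$$
(z_{1}+z_{2})^{n}(z_{1}-z_{2})\,\kappa(z_{1},z_{2}).
$$
These numbers are rational and satisfy
\begin{equation}\label{e3}
c_{ij}^{n} = -c_{ji}^{n}, \qquad
c_{ij}^{n+1} = c_{i-1,j}^{n} + c_{i,j-1}^{n}, \qquad
c_{ij}^{n} = 0 \ \text{ for } n \geqslant i+j.
\end{equation}
Here and below, a symbol with a negative subscript stands for zero. Consider the $\Q$-space $L_{0}$ with the basis $s$, $a_{i}$, $b_{i}$ ($i \geqslant 0$) and the alternating bracket given by
$$
[s,a_{i}] = a_{i-1}, \quad [s,b_{i}] = b_{i-1}, \quad
[a_{i},a_{j}] = \sum_{n \geqslant 0} c_{ij}^{n}b_{n}, \quad
[a_{i},b_{j}] = [b_{i},b_{j}] = 0.
$$
Denote by $A$ the span of all $a_{i}$ and $b_{i}$, and by $Z$ the span of all $b_{i}$. By \eqref{e3}, $A$ is a nilpotent Lie algebra of class~$2$ and $\ad s$ is a derivation of $A$. Hence, $L_{0}$ is a Lie algebra. The spans of the initial segments of the well-ordered basis
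$$
b_{0}, b_{1}, \ldots, a_{0}, a_{1}, \ldots, s
$$
form an ascending central series of $L_{0}$. For each $m$, the elements $s$, $a_{0}, \ldots, a_{m}$, $b_{0}, \ldots, b_{2m}$ span a finite-dimensional subalgebra, which is therefore nilpotent. Thus, $L_{0}$ is locally nilpotent.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{t22}}}]
Let $G$ be the group obtained from $L_{0}$ by Statement~3 of Proposition~\ref{p31}. It is countable, divisible, and torsion-free. By the Baker--Campbell--Hausdorff formula, the above series is an ascending central series of $G$, and the coefficient of $s$ defines an epimorphism $\lambda\colon G \to \Q$ whose kernel $A$ is nilpotent of class~$2$. We put $L = L(G) = L_{0} \otimes_{\Q} \kk$. In view of Theorem~\ref{t21}, we have to show that $x \in G$ is $\Lambda$-admissible if and only if $\lambda(x) \in \Lambda$.

If $\lambda(x) = 0$, then $(\ad x)^{3} = 0$. Hence, $\HH(L,\ad x) = 0$ and $x$ is $\Lambda$-admissible.

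Let $x = rs + a$, where $r = \lambda(x) \ne 0$ and $a \in A$. For $v \in A$, we have
$$
\exp(\ad v)\,x \equiv rs + a - r[s,v] \pmod{Z},
$$
and this congruence is an equality if $v \in Z$. Since $[s,A] = A$ and $[s,Z] = Z$, a product of two such automorphisms takes $x$ to $rs$. So we may assume that $x = rs$.

The space $[s,L] = A \otimes_{\Q} \kk$ with the operator $\ad s$ is the direct sum of two copies of $(P,d)$. They are the images of the maps $\alpha\colon p_{i} \mapsto a_{i}$ and $\beta\colon p_{i} \mapsto b_{i}$. Therefore, $\ad s$ is of finite type, and any $u_{1}, u_{2} \in \HH(L,\ad s)$ can be written as $u_{k} = \alpha f_{k}(d) + \beta g_{k}(d)$ with $f_{k}, g_{k} \in \kk[[z]]$. By \eqref{e1} and the definition of $c_{ij}^{n}$,
$$
\Phi(u_{1},u_{2},w) = f_{1}(z_{1})\,f_{2}(z_{2}) \Big(\sum_{n \geqslant 0} w(b_{n})(z_{1}+z_{2})^{n}\Big)(z_{1}-z_{2})\,\kappa.
$$
Thus, the structure series of $s$ lie in $\KK_{1}$, and not all of them are zero. By Propositions~\ref{p61} and~\ref{p42}, the structure series of $rs$ lie in $\KK_{r}$, and not all of them are zero. Since the sum of the spaces $\KK_{a}$ is direct, $rs$ is $\Lambda$-admissible if and only if $r \in \Lambda$.
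\end{proof}

For the corollaries, we recall that $\X(N) = N \cap \X(X)$ whenever $\X$ is a hereditary radical class and $N$ is normal in $X$. Indeed, $N \cap \X(X)$ is a normal $\X$-subgroup of $N$, while $\X(N)$ is characteristic in $N$ and so is a normal $\X$-subgroup of $X$.

\begin{proof}[\textup{\textbf{Proof of Corollary~\ref{c23}}}]
The subgroup $X = \lambda^{-1}(\frac{1}{n}\Z)$ is normal in $G$ and is an extension of $\ker\lambda$ by an infinite cyclic group. Its radical $\X_{\Z}(X) = \lambda^{-1}(\Z)$ has index $n$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary~\ref{c24}}}]
The group $B$ embeds into the direct sum of a family of copies of $\Q/\Z$. Let $Y$ be the restricted direct product of the same number of copies of $G$. It is torsion-free, hypercentral, and solvable of derived length at most~$3$. The subgroup $\X_{\Z}(Y)$ contains the radicals of the direct factors, and its projection to each factor is a normal $\X_{\Z}$-subgroup. Hence, $\X_{\Z}(Y)$ is the product of these radicals. By Theorem~\ref{t22}, $Y/\X_{\Z}(Y)$ is the above direct sum of copies of $\Q/\Z$. The preimage $X$ of $B$ is normal in $Y$, so $\X_{\Z}(X) = \X_{\Z}(Y)$ and $X/\X_{\Z}(X) \cong B$.
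\end{proof}

\end{document}
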